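\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mad}{\mathbf{Mad}}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}

\title{Exceptional shifts in Cassels' problem\\ at the critical logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Cassels, Shapira showed that almost every pair $(\alpha,\beta)$ satisfies $\liminf |q|\,\|q\alpha-\eta_1\|\,\|q\beta-\eta_2\|=0$ for all shifts $(\eta_1,\eta_2)$. We prove that this fails as soon as a single factor $\log|q|$ is inserted. For almost every pair and all small $c>0$, the shifts with
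$\liminf |q|\log|q|\,\|q\alpha-\eta_1\|\,\|q\beta-\eta_2\|\ge c$
form a set whose Hausdorff codimension lies between two constant multiples of $c$. So $\log|q|$ is the exact order at which the exceptional shifts reach full dimension. The lower bound for the dimension holds for $n\times m$ matrices with $m+n\ge3$, with the power $m+n-2$ of the logarithm. The main tool is a local lemma with two scale parameters, which avoids the $\log\log$ loss of the Peres--Schlag method.
\end{abstract}

\section{Introduction and main results}

{\it Theorems labelled with letters are quoted from the literature. Numbered results are proved here.}

\subsection{The classical setup: Littlewood's problem with shifts}

We write $\|\cdot\|$ for the distance to the nearest integer and $\dim$ for Hausdorff dimension. The symbol $|\cdot|$ stands for the supremum norm of a vector or the Lebesgue measure of a set.

Littlewood's conjecture asserts that $\liminf q\|q\alpha\|\|q\beta\|=0$ for all real $\alpha,\beta$. Cassels \cite{C59} asked whether some pair $(\alpha,\beta)$ satisfies
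\begin{equation}\label{cassels}
\liminf_{|q|\to\infty}\ |q|\,f(|q|)\,\|q\alpha-\eta_1\|\,\|q\beta-\eta_2\|=0
\end{equation}
with $f\equiv1$ for \emph{all} shifts $(\eta_1,\eta_2)$. Shapira \cite{Sh} proved that almost every pair does, and Gorodnik and Vishe \cite{GV} obtained a rate.

\begin{thm}\label{GVthm}
There is $\lambda>0$ such that almost every $(\alpha,\beta)$ satisfies \eqref{cassels} for all shifts with $f=(\log_{(5)})^{\lambda}$, where $\log_{(5)}$ is the fifth iterate of the logarithm.
\end{thm}

How fast can $f$ grow? For the zero shift, Gallagher's theorem \cite{Ga} allows $f=\log^2$. If one shift is fixed in advance and uniformity is required only in the other, positive powers of the logarithm are known to be admissible; see \cite{HJK,CT,HSSZ}.

This paper concerns the opposite direction: for which $f$ are there shifts violating \eqref{cassels}, and when do they have full dimension? In the homogeneous problem, where $(\alpha,\beta)$ varies and the shift is zero, Badziahin and Velani \cite{BV} conjectured that the threshold is $f=\log$. Bugeaud and Moshchevitin \cite{BM} obtained full dimension for $f=\log^2$ by the method of Peres and Schlag \cite{PS}, and Moshchevitin \cite{Mo} applied that method to inhomogeneous products. Badziahin \cite{Ba} came within a double logarithm of the conjecture.

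\begin{thm}\label{Bthm}
The set of pairs $(\alpha,\beta)$ with $\liminf_{q\to\infty} q\log q\,\log\log q\,\|q\alpha\|\|q\beta\|>0$ has Hausdorff dimension $2$.
\end{thm}

We determine the threshold for full dimension in the problem with shifts, with no such loss.

\subsection{Multiplicatively badly approximable shifts: definitions}

Let $m,n$ be positive integers with $d=m+n\ge3$. For an integer vector $q$, put $\Pi(q)=\prod_j\max(1,|q_j|)$.

\begin{definition}
Let $\Theta$ be a real $n\times m$ matrix and $c>0$. The set $\Mad_\Theta(c)$ consists of all $\eta\in[0,1)^n$ such that
$$
\liminf_{q\in\Z^m,\ |q|\to\infty}\ \Pi(q)\,\bigl(\log\Pi(q)\bigr)^{d-2}\prod_{i=1}^n\|(\Theta q-\eta)_i\|\ \ge\ c .
$$
We put $\Mad_\Theta=\bigcup_{c>0}\Mad_\Theta(c)$.
\end{definition}

These are multiplicative counterparts of the sets of badly approximable targets. For those sets, full dimension was proved in \cite{BHKV}, and the drop in dimension at a fixed constant was studied by entropy methods in \cite{LSS}.

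\subsection{Main result for matrices}

\begin{theorem}\label{main}
There are $c_0,C>0$, depending only on $m$ and $n$, such that for almost every $n\times m$ matrix $\Theta$,
$$
\dim\Mad_\Theta(c)\ge n-Cc\qquad\text{for all }0<c\le c_0 .
$$
In particular, $\dim\Mad_\Theta=n$.
\end{theorem}

\subsection{A special case: pairs of numbers}

Cassels' problem is the case $n=2$, $m=1$, $\Theta=(\alpha,\beta)^\top$. Here we prove a matching upper bound.

\begin{theorem}\label{pairs}
There are absolute constants $c_0,\kappa,C>0$ such that for almost every $\Theta\in\R^2$,
$$
2-Cc\ \le\ \dim\Mad_\Theta(c)\ \le\ 2-\kappa c\qquad\text{for all }0<c\le c_0 .
$$
\end{theorem}

The next statement follows at once.

\begin{corollary}
For almost every $(\alpha,\beta)$ and every positive function $f$, the set of shifts violating \eqref{cassels}
\begin{itemize}
\item has dimension $2$ if $f(q)\gg\log q$;
\item has dimension at most $2-\kappa c_0$ if $f(q)=o(\log q)$.
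\end{itemize}
In particular, Theorem \ref{GVthm} is false with $f=\log$.
\end{corollary}

\begin{remark}
We do not prove that $\Mad_\Theta(c)$ is empty for large $c$, and our upper bound is confined to pairs. Its proof uses only positive $q$, so Theorem \ref{pairs} also holds with the lower limit taken over $q\to+\infty$.
\end{remark}

\subsection{Structure of the paper}

Section \ref{tools} contains the two tools. The first is a general criterion for avoiding a family of small subsets of a product space. The second is a transference estimate, which verifies this criterion from a Diophantine property of $\Theta^\top$. The criterion and both theorems are proved in Section \ref{proofs}.

\section{On cells and dual lattices}\label{tools}

\subsection{A local lemma with two scales}

Consider a product $[0,1)^N\times[0,1)^n$ with variables $(x,y)$. A dyadic cube has \emph{level} $i$ if its side is $2^{-i}$. Let $\F_{i,j}$ be the algebra generated by the \emph{cells} $I\times J$, where $I$ has level $i$ and $J$ has level $j$. An index $\infty$ means that all Borel sets are allowed in that variable. Conditional expectations $\E$ are taken with respect to Lebesgue measure.

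A function \emph{splits} on a cell if it has the form $F_1(x)F_2(y)$ there, with $F_1,F_2\ge0$ bounded. Writing $F_1$ and $F_2$ as integrals of indicators of their level sets, and summing over subcells, gives the following.

\begin{obs}\label{cake}
Let $F$ be bounded. Suppose that $\int_{S\times S'}F\le\tau|Q|$ for every cell $Q$ of $\F_{i,j}$ and all Borel sets $S\times S'\subseteq Q$. If $Q'$ is a cell of $\F_{i',j'}$ with $i'\le i$, $j'\le j$, and $\pi$ splits on $Q'$, then $\int_{Q'}F\pi\le\tau|Q'|\sup_{Q'}\pi$.
\end{obs}

Fix $A,K\ge1$ and put $\ell(s)=\lceil A\log_2s\rceil$. A \emph{site} is a pair of positive integers $(a,b)$ with $b\le a\le Kb$. Its \emph{size} is $s=a+b$.

\begin{proposition}\label{local}
There are $\delta_0,C>0$, depending only on $A$ and $K$, with the following property. Let $0<\delta\le\delta_0$. Suppose that to every site $(a,b)$ of sufficiently large size $s$ is attached a set $H_{a,b}\in\F_{a,b}$ such that
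\begin{equation}\label{hyp}
|H_{a,b}\cap(S\times S')|\le\frac\delta s\,|S||S'|+s^{-30}|Q|
\end{equation}
for every cell $Q$ of $\F_{a-\ell(s),\,b-\ell(s)}$ and all Borel sets $S\times S'\subseteq Q$. Then, for almost every $x$,
$$
\dim\{y:\ (x,y)\text{ lies in only finitely many }H_{a,b}\}\ge n-C\delta .
$$
\end{proposition}

Here is the point of the second parameter. In the Peres--Schlag method, a set of measure about $1/s$ is only known to be evenly spread when viewed from about $\log s$ levels above. The sets removed at the intermediate levels could leave survivors concentrated on it, and guarding against this costs a factor $\log s$. This is the double logarithm in Theorem \ref{Bthm}. With two parameters, nearly all earlier sets depend on just one variable inside the relevant cell. By \eqref{hyp}, they cannot concentrate the survivors on $H_{a,b}$.

The proof builds a measure by removing sets and redistributing their mass, as in the distortion method of \cite{BBMST}. The rescaling of rows and columns is modelled on Sinkhorn's procedure \cite{Si}. Condition \eqref{hyp} is a one-sided bound in the cut norm of \cite{FK}.

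\subsection{A transference estimate}

From now on in this section, $x=\Theta\in[0,1)^{n\times m}$, $y=\eta\in[0,1)^n$, and
$$
K=n+1,\qquad A=8d+62 .
$$
A \emph{shape} is a pair $\sigma=(t,u)\in\Z_{\ge0}^n\times\Z_{\ge0}^m$. It describes the system
\begin{equation}\label{box}
\|(\Theta q-\eta)_i\|\le2^{-t_i}\quad(1\le i\le n),\qquad |q_j|\le2^{u_j}\quad(1\le j\le m).
\end{equation}
Write $\langle t\rangle,\langle u\rangle$ for the sums of the coordinates, and put
$$
b=\max_it_i,\qquad a=b+\max_ju_j,\qquad s=a+b,\qquad v=2^{\langle u\rangle-\langle t\rangle}.
$$
Call $\sigma$ \emph{admissible} if $s^{-d}\le v\le1$. For such a shape and large $s$,
$$
(b-d\log_2s)/m\le\max_ju_j\le nb .
$$
Thus $(a,b)$ is a site, and both $b$ and $\max_ju_j$ are $\gg s$.

Let $\varphi$ be a real Schwartz function on $\R^n\times\R^m$ whose Fourier transform is supported in $[-\rho,\rho]^d$, where $\rho\ge1$. Letting $2^t$ and $2^u$ act coordinatewise, define
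$$
N_\sigma(\Theta,\eta)=\sum_{p\in\Z^n,\,q\in\Z^m}\varphi\bigl(2^t(\Theta q-\eta-p),\,2^{-u}q\bigr).
$$
Poisson summation turns this into a sum over the dual lattice:
\begin{equation}\label{poisson}
N_\sigma(\Theta,\eta)=v\sum_{k\in\Z^n,\,l\in\Z^m}\widehat\varphi\bigl(2^{-t}k,\,2^u(l-\Theta^\top k)\bigr)\,e^{-2\pi i\,k\cdot\eta}.
\end{equation}
The terms with $k=0$ add up to a constant $\overline N_\sigma=O_\varphi(v)$. It equals $v\int\varphi$ if all $2^{u_j}>\rho$.

For $\gamma>0$, let $G=G_\gamma$ be the set of $\Theta$ such that
\begin{equation}\label{dioph}
\Pi(k)\prod_{j=1}^m\|(\Theta^\top k)_j\|\ge\gamma\,\bigl(\log(2|k|)\bigr)^{-d}\qquad\text{for all }k\in\Z^n\setminus\{0\}.
\end{equation}
For fixed $k\ne0$ and $\psi\le1/2$, the set where $\prod_j\|(\Theta^\top k)_j\|\le\psi$ has measure $\ll\psi\log^{m-1}(1/\psi)$. By the Borel--Cantelli lemma, almost every $\Theta$ lies in some $G_\gamma$. Let $G^{(a)}$ be the union of the cubes of level $a$ that meet $G$.

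As in the classical transference theorems \cite[Ch.~V]{C57}, a homogeneous condition on $\Theta^\top$ controls the inhomogeneous problem for $\Theta$.

\begin{lemma}\label{transfer}
Let $\sigma$ be admissible, with $s$ large in terms of $m,n,\gamma,\varphi$. Let $Q$ be a cell of $\F_{a-\ell(s),\,b-\ell(s)}$, and let $S\times S'\subseteq Q$ be Borel with $S\subseteq G^{(a)}$. Then
$$
\Bigl|\int_{S\times S'}\bigl(N_\sigma-\overline N_\sigma\bigr)\Bigr|\le s^{-d-30}|Q| .
$$
\end{lemma}

\begin{proof}
Implied constants may depend on $m,n,\gamma,\varphi$. The nonzero frequencies in \eqref{poisson} have coefficients $O(1)$ and belong to
$$
\mathcal D(\Theta)=\{k\ne0:\ |k_i|\le\rho2^{t_i},\ \|(\Theta^\top k)_j\|\le\rho2^{-u_j}\text{ for all }i,j\}.
$$
We may assume that $t_1=b$ and $u_1=a-b$.

We begin with a counting bound. Let $\Theta\in G^{(a)}$, $X_i\ge1$ and $Y_j\ge2^{-u_j}$. Consider the $k$ with $|k|\le\rho2^b$ that lie in a given box with sides $X_i$ and satisfy $\|(\Theta^\top k)_j\|\le Y_j$ for all $j$. Their number is
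\begin{equation}\label{count}
\ll1+s^d\prod_iX_i\prod_jY_j .
\end{equation}
Indeed, replacing $\Theta$ by a point of $G$ in the same cube changes $(\Theta^\top k)_j$ by $O(2^{b-a})=O(2^{-u_j})$. So we may suppose that $\Theta\in G$. Cut the permitted range of $(\Theta^\top k)_1$ modulo one into $R$ equal arcs. If $R$ exceeds a large multiple of the right side of \eqref{count}, two vectors in one arc would have a difference violating \eqref{dioph}.

By \eqref{count}, and by \eqref{dioph} after the same replacement, every $\Theta\in G^{(a)}$ satisfies
\begin{equation}\label{few}
\#\mathcal D(\Theta)\ll s^{2d},\qquad |k_1|\gg2^bs^{-2d}\quad\text{for }k\in\mathcal D(\Theta).
\end{equation}

By Fubini's theorem, we may fix all variables except $\theta=\Theta_{11}$ and $\eta_1$. Put $L=2^{\ell(s)}$. These two variables range over intervals $I$ and $J$ of lengths $L2^{-a}$ and $L2^{-b}$, and we keep the names $S,S'$ for the sections. Partition $\R$ into intervals $\Delta$ of length $1/|J|$, and put
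$$
M_\Delta=\frac1{|J|}\sup_\Delta|\widehat{\one_{S'}}|,\qquad
W_\Delta=\frac1{|I|}\int_S\#\{k\in\mathcal D(\Theta):k_1\in\Delta\}\,d\theta .
$$
The integral to be estimated is $\ll|I||J|\sum_\Delta M_\Delta W_\Delta$. Translate $J$ to the origin and apply
$$
\sup_\Delta|F|^2\le|J|\int_\Delta|F|^2+2\int_\Delta|FF'|
$$
to $F=\widehat{\one_{S'}}$. Plancherel's theorem gives $\sum M_\Delta^2\ll1$. Also $\sum W_\Delta\ll s^{2d}$ by \eqref{few}.

It remains to bound a single $W_\Delta$. Fix a matrix $\Theta_0$ corresponding to a point of $S$. Varying $\theta$ in $I$ affects only the first coordinate of $\Theta^\top k$, and moves it by at most $\rho L2^{-u_1}<1$. So every $k$ that contributes to $W_\Delta$ has $k_1\in\Delta$, has $\|(\Theta_0^\top k)_1\|\le2\rho L2^{-u_1}$, and satisfies the other inequalities defining $\mathcal D(\Theta_0)$. Since $|\Delta|=2^b/L\ge1$, there are $\ll s^{2d}$ such vectors by \eqref{count}. By \eqref{few}, each of them contributes on a set of $\theta$ of measure
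$$
\ll2^{-u_1}/|k_1|\ll s^{2d}|I|/L .
$$
Hence $W_\Delta\ll s^{4d}/L$, and the Cauchy--Schwarz inequality gives
$$
\sum_\Delta M_\Delta W_\Delta\ll s^{3d}L^{-1/2}\le s^{-d-31}.\qedhere
$$
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{local}}

Implied constants in this subsection depend only on $A$ and $K$. We take $\delta_0$ small in terms of $A$ and $K$, and $s_0$ large in terms of all the data. Call $\delta/s$ the \emph{weight} of a site. The sites with a given value of $a$, or of $b$, or of $s$, have total weight at most $K\delta$.

List the sites of size at least $s_0$ in order of non-decreasing size. To each of them we will attach a nonnegative dyadic step function $f$, called its \emph{factor}. For the site $(a,b)$, write $H=H_{a,b}$, $\varepsilon=\delta/s$, $\ell=\ell(s)$, and let $D$ be the product of all earlier factors. We require the following.
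\begin{itemize}
\item[(F1)] $f=\one_{H^c}f^{(-2)}f^{(-1)}f^{(1)}f^{(2)}$, where $f^{(k)}$ is $\F_{a+k\ell,\,b-k\ell}$-measurable and $|\log f^{(k)}|\le10\varepsilon$.
\item[(F2)] $\E[Df\mid\mathcal G]\le\E[D\mid\mathcal G]$ for both $\mathcal G=\F_{\infty,\,b-2\ell}$ and $\mathcal G=\F_{a-2\ell,\,\infty}$.
\item[(F3)] $\int Df\ge\int D-s^{-9/4}$.
\end{itemize}
The five functions in (F1) are the \emph{pieces} of $f$. The piece $\one_{H^c}$ has \emph{type} $(a,b)$, and $f^{(k)}$ has type $(a+k\ell,b-k\ell)$. The two entries of a type always add up to the size of the site.

Suppose that all factors before $(a,b)$ have been constructed. Steps 1--6 construct $f$.

\medskip
\noindent{\bf Step 1: Splitting the density.}
For $k=1,2,3$, a \emph{$k$-cell} is a cell of $\F_{a-k\ell,\,b-k\ell}$. For $k=1,2$, let $L_k$ be the product of the pieces of $D$ whose type $(i,j)$ satisfies $i>a-k\ell$ and $j>b-k\ell$. Let $\pi_k$ be the product of the other pieces, so that $D=\pi_kL_k$. Let $\pi_3$ be the product of the factors of all sites of size at most $s-6\ell$. Then $\pi_k$ splits on every $k$-cell, for $k=1,2,3$.

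The pieces of $L_k$ come from $O(\ell^2)$ sites, all within distance $4\ell$ of $(a,b)$. Let $U_k$ be the union of the sets $H'$ for which $\one_{(H')^c}$ is one of these pieces. By (F1),
\begin{equation}\label{Lk}
L_k=\one_{U_k^c}\bigl(1+O(\varepsilon\ell^2)\bigr),\qquad \pi_1=w\pi_2,\qquad L_2=wL_1,\qquad 0\le w\le2,
\end{equation}
where $w$ is the product of the pieces that occur in $L_2$ but not in $L_1$. The sites with sizes in $(s-6\ell,s]$ have total weight $O(\delta\ell)$. So (F1) and (F2) give
\begin{equation}\label{pik}
\pi_k\le s^{1/100}\pi_3,\qquad\int\pi_3\le1 .
\end{equation}

On a $k$-cell where $\pi_k=F_1(x)F_2(y)$ is not identically zero, define
$$
\PP_k\phi=\frac{\int\phi F_2\,dy}{\int F_2\,dy},\qquad
\QQ_k\phi=\frac{\int\phi F_1\,dx}{\int F_1\,dx},
$$
with integrals over the sides of the cell. On the other $k$-cells, put $\PP_k=\QQ_k=0$. These operators commute. They are versions of the conditional expectations on $\F_{\infty,b-k\ell}$ and $\F_{a-k\ell,\infty}$ for the measure with density $\pi_k$, which we also denote by $\pi_k$.

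\medskip
\noindent{\bf Step 2: The density is not concentrated.}
Call a $3$-cell \emph{good} if, on that cell,
\begin{equation}\label{good}
\E[\pi_3\mid\F_{a+3\ell,\,b+3\ell}]\le s^8\,\E[\pi_3\mid\F_{a-3\ell,\,b-3\ell}].
\end{equation}
We claim that the other $3$-cells have total $\pi_3$-measure at most $2s^{-4+1/100}$.

Put $i=a-3\ell$ and $i'=a+3\ell$. Let $B$ be the product of an initial segment of the list of factors, and let $B'$ be the product of its pieces whose type has first entry greater than $i$. On each cube of level $i$, and for each $y$, put
$$
V=\max_x\E[B\mid\F_{i',\infty}],\qquad
M=\frac{\max_x\E[B'\mid\F_{i',\infty}]}{\E[B'\mid\F_{i,\infty}]},
$$
where $x$ ranges over the cube and $0/0=0$. Then $\int V=\int MB$. We follow this integral when $B$ is multiplied by the next factor, belonging to a site $(\tilde a,\tilde b)$ with parameter $\tilde\ell\le\ell$.
\begin{itemize}
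\item If $\tilde a-2\tilde\ell\ge i'$, then $V$ does not increase, by (F2).
\item If $\tilde a+2\tilde\ell\le i$, then $B'$ and $M$ do not change. Each piece of $B'$ has a type with second entry less than $\tilde a+\tilde b-i\le\tilde b-2\tilde\ell$. So $M$ is $\F_{\infty,\tilde b-2\tilde\ell}$-measurable, and $\int MB$ does not increase, again by (F2).
\item The remaining sites have $|\tilde a-a|<5\ell$, and so have total weight $O(\delta\ell)$. By (F1), together they multiply the integral by at most $s^{1/100}$.
\end{itemize}
Thus $\int M\pi_3\le s^{1/100}$ for $B=\pi_3$. The same holds for the function $M'$ obtained by exchanging the two variables. Both $M$ and $M'$ are constant on $3$-cells, and since $\pi_3$ splits, \eqref{good} holds with $MM'$ in place of $s^8$. Markov's inequality proves the claim.

\medskip
\noindent{\bf Step 3: Few rows and columns are heavy.}
Let $k\in\{1,2,3\}$. Let $H'$ be attached to a listed site $(\tilde a,\tilde b)$ of size at most $s$, with $\tilde a\ge a-(k-1)\ell$ and $\tilde b\ge b-(k-1)\ell$. We claim that
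\begin{equation}\label{heavy}
\pi_k\{\PP_k\one_{H'}>2\varepsilon\}\le s^{-3},\qquad \pi_k\{\QQ_k\one_{H'}>2\varepsilon\}\le s^{-3}.
\end{equation}

Let $\pi$ be the restriction of $\pi_k$ to the part of $\{\PP_k\one_{H'}>2\varepsilon\}$ that lies in good $3$-cells. It splits on every $k$-cell, and so does $\E[\pi\mid\F_{a+3\ell,b+3\ell}]$. By \eqref{pik} and \eqref{good}, the latter function is at most $s^9\,\E[\pi_3\mid\F_{a-3\ell,b-3\ell}]$. The set $H'$ belongs to $\F_{a+3\ell,b+3\ell}$, and its site has weight at most $\frac32\varepsilon$. So \eqref{hyp} and Observation \ref{cake} give
$$
2\varepsilon\int\pi\le\int_{H'}\pi\le\tfrac32\varepsilon\int\pi+O(s^{-21}).
$$
Hence $\int\pi\le s^{-4}$. By Step 2 and \eqref{pik}, the cells that are not good have $\pi_k$-measure at most $2s^{-4+1/50}$. This proves the first inequality in \eqref{heavy}. The second is proved in the same way.

The case $k=3$ shows that $\pi_3(H')\le3\varepsilon$ for $H'=H$ and for each of the sets making up $U_2$. Consequently
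\begin{equation}\label{U2}
\pi_2(U_2\cup H)\ll s^{1/100}\varepsilon\ell^2 .
\end{equation}

\medskip
\noindent{\bf Step 4: The first correction.}
Let $h$ be the indicator of the set of points of $H\setminus U_1$ at which $\PP_1\one_H\le2\varepsilon$ and $\QQ_1\one_H\le2\varepsilon$. It is $\F_{a+\ell,b+\ell}$-measurable. Put
$$
\lambda=\PP_1h,\qquad\lambda'=\QQ_1h-\PP_1\QQ_1h,\qquad f_1=(1-h)(1+\lambda)(1+\lambda').
$$
Then $|\lambda|,|\lambda'|\le2\varepsilon$. The function $\lambda$ is $\F_{a+\ell,b-\ell}$-measurable, and $\lambda'$ is $\F_{a-\ell,b+\ell}$-measurable. The function $g=h-\lambda-\lambda'$ satisfies $\PP_1g=\QQ_1g=0$. Since $h$ vanishes on $U_1$, \eqref{Lk} gives
$$
L_1(1-f_1)=g+O\bigl(\varepsilon\one_{U_1}+\varepsilon\ell^2h+\varepsilon^2\ell^2\bigr).
$$

On $2$-cells, the effect of $f_1$ on the two marginals of $D$ is measured by
$$
r=\PP_2\bigl(L_2(1-f_1)\bigr),\qquad r'=\QQ_2\bigl(L_2(1-f_1)\bigr).
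$$
Because $\pi_1=w\pi_2$, the identity $\PP_2(w\phi)=\PP_2(w\PP_1\phi)$ holds $\pi_2$-almost everywhere, for every bounded $\phi$. In particular $\PP_2(wg)=0$ and $\PP_2(wh)\le4\varepsilon$. Therefore
$$
|r|\ll\varepsilon\,\PP_2\one_{U_1}+\varepsilon^2\ell^2\qquad\pi_2\text{-almost everywhere}.
$$
Apply \eqref{heavy} with $k=2$ to each of the sets making up $U_1$. Outside a set of $\pi_2$-measure $O(\ell^2s^{-3})$, we get $|r|\ll\varepsilon^2\ell^2$, and hence $|r|\le s^{-3/2}$. The same holds for $r'$.

Let $\hat r$ and $\hat r'$ be obtained from $r$ and $r'$ by replacing all values of modulus greater than $s^{-3/2}$ by zero. As $r$ and $r'$ are bounded,
\begin{equation}\label{trunc}
\int\bigl(|r-\hat r|+|r'-\hat r'|\bigr)\pi_2\ll\ell^2s^{-3}.
\end{equation}

\medskip
\noindent{\bf Step 5: The second correction.}
Put
$$
f_2=(1+\hat r)(1+\hat r'-\PP_2\hat r'),\qquad\Lambda=L_2f_1 .
$$
The two brackets are measurable with respect to $\F_{a+2\ell,b-2\ell}$ and $\F_{a-2\ell,b+2\ell}$ respectively. By \eqref{Lk}, \eqref{pik} and \eqref{U2}, we have $\int|\Lambda-1|\pi_2\le s^{-0.9}$. Now
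$$
\Lambda f_2-L_2=-L_2(1-f_1)+(f_2-1)+(\Lambda-1)(f_2-1),
$$
and $\QQ_2r=\PP_2r'$. So, on every $2$-cell of positive $\pi_2$-measure,
\begin{align*}
\PP_2(\Lambda f_2-L_2)&=\hat r-r+O\bigl(s^{-3/2}\,\PP_2|\Lambda-1|\bigr),\\
\QQ_2(\Lambda f_2-L_2)&=\hat r'-r'+\QQ_2(\hat r-r)-\PP_2(\hat r'-r')+O\bigl(s^{-3}+s^{-3/2}\,\QQ_2|\Lambda-1|\bigr).
\end{align*}
Together with \eqref{trunc}, this gives
\begin{equation}\label{residual}
\int\Bigl(\bigl|\PP_2(\Lambda f_2-L_2)\bigr|+\bigl|\QQ_2(\Lambda f_2-L_2)\bigr|\Bigr)\pi_2\ll s^{-2.4}.
\end{equation}

\medskip
\noindent{\bf Step 6: Removing the excess.}
With the convention $0/0=0$, define
$$
z=\max\Bigl(1,\frac{\PP_2(\Lambda f_2)}{\PP_2L_2}\Bigr),\qquad
z'=\max\Bigl(1,\frac{\QQ_2(\Lambda f_2)}{\QQ_2L_2}\Bigr),\qquad
f=\frac{\one_{H^c}f_1f_2}{zz'} .
$$
Since $s^{-3/2}\le\varepsilon$, we have $f_1f_2\le e^{7\varepsilon}$, and so $1\le z,z'\le e^{7\varepsilon}$. Thus (F1) holds with
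$$
f^{(1)}=1+\lambda,\qquad f^{(-1)}=1+\lambda',\qquad f^{(2)}=\frac{1+\hat r}{z},\qquad f^{(-2)}=\frac{1+\hat r'-\PP_2\hat r'}{z'} .
$$
By construction, $\PP_2(L_2f)\le\PP_2L_2$ and $\QQ_2(L_2f)\le\QQ_2L_2$. This is (F2).

For (F3), we account for three changes of mass. First, $\int Df_1f_2=\int D+O(s^{-2.4})$ by \eqref{residual}. Second, division by $zz'$ removes at most
$$
\int Df_1f_2\Bigl(1-\frac1z+1-\frac1{z'}\Bigr)
=\int\Bigl(\bigl(\PP_2(\Lambda f_2-L_2)\bigr)_++\bigl(\QQ_2(\Lambda f_2-L_2)\bigr)_+\Bigr)\pi_2\ll s^{-2.4}.
$$
Third, $Df_1$ vanishes on $H$ except where $\PP_1\one_H>2\varepsilon$ or $\QQ_1\one_H>2\varepsilon$. As $D\le2\pi_1$, \eqref{heavy} with $k=1$ shows that multiplication by $\one_{H^c}$ removes $O(s^{-3})$. This proves (F3) and completes the construction.

\medskip
\noindent{\bf Step 7: Passing to the limit.}
Let $D_1,D_2,\dots$ be the successive products of factors. By (F2), for each $x$ the masses $\int D_k(x,y)\,dy$ decrease to a limit $\mu(x)\le1$. By (F3),
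$$
|\{x:\mu(x)=0\}|\le1-\int\mu\le\sum_{s\ge s_0}s^{-5/4}.
$$

Let $J$ be a cube of level $j$. A site with $b-2\ell\ge j$ does not increase $\int_JD_k(x,y)\,dy$. All other sites have $b\le2j$, and so have total weight at most $2K\delta j$. Hence
$$
\int_JD_k(x,y)\,dy\le e^{80K\delta j}|J|\qquad\text{for all }k .
$$
Any weak limit point $\nu_x$ of the measures $D_k(x,y)\,dy$ on $[0,1]^n$ therefore has mass $\mu(x)$, and gives mass $O_n(\varrho^{\,n-C\delta})$ to balls of radius $\varrho$, where $C=120K$. We may assume that $C\delta_0<1$, so $\nu_x$ vanishes on hyperplanes. It follows that $\nu_x$ vanishes on the section at $x$ of every $H_{a,b}$ with $a+b\ge s_0$.

If $\mu(x)>0$, the mass distribution principle gives the required bound for the dimension. Letting $s_0\to\infty$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{main}}

Fix $\gamma>0$ and a small $c>0$. Put $g(r)=\lfloor\log_2(r^{d-2}/(4^dc))\rfloor$, and let $\Sigma$ be the set of shapes with $\langle u\rangle$ large and
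$$
\langle t\rangle=\langle u\rangle+g(\langle u\rangle).
$$
These shapes satisfy $s\asymp\langle u\rangle$ and $v\asymp c\,s^{2-d}$, so they are admissible.

Suppose that $|q|$ is large and
\begin{equation}\label{solution}
\Pi(q)\bigl(\log\Pi(q)\bigr)^{d-2}\prod_i\|(\Theta q-\eta)_i\|<c .
\end{equation}
Take the least $u_j\ge0$ with $|q_j|\le2^{u_j}$, and the largest $t_i^*\le\infty$ with $\|(\Theta q-\eta)_i\|\le2^{-t_i^*}$. Then $2^{\langle u\rangle-\langle t^*\rangle}\le4^dc\,\langle u\rangle^{2-d}$. Decreasing the $t_i^*$ if necessary, we see that $q$ solves \eqref{box} for some $\sigma\in\Sigma$, whose size tends to infinity with $|q|$.

Each site $(a,b)$ arises from $O(s^{d-3})$ shapes of $\Sigma$. Indeed, once the positions of the two maxima are chosen, $d-2$ coordinates remain. If $n\ge2$, the defining equation determines one of the remaining $t_i$. If $n=1$, it determines $\langle u\rangle$, and hence one of the remaining $u_j$.

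Let $H_{a,b}$ be the union of the cells of $\F_{a,b}$ that contain a point $(\Theta,\eta)$ with $\Theta\in G$ for which \eqref{box} is solvable for one of these shapes. At any other point of such a cell, the same $q$ satisfies $\|(\Theta q-\eta)_i\|\le(m+2)2^{-t_i}$. Choose $\varphi\ge0$ with $\varphi\ge1$ on $[-m-2,m+2]^d$. Then
$$
\one_{H_{a,b}}(\Theta,\eta)\le\one_{G^{(a)}}(\Theta)\sum_\sigma N_\sigma(\Theta,\eta),\qquad\sum_\sigma\overline N_\sigma\le\frac{C_1c}{s},
$$
where the sums are over the shapes of $\Sigma$ with site $(a,b)$, and $C_1$ depends only on $m$ and $n$. By Lemma \ref{transfer}, condition \eqref{hyp} holds for large $s$ with $\delta=C_1c$.

Apply Proposition \ref{local}. For almost every $\Theta\in G_\gamma$, the set of $\eta$ for which \eqref{solution} has only finitely many solutions has dimension at least $n-CC_1c$. This set is contained in $\Mad_\Theta(c)$. Finally, let $\gamma$ and $c$ run through small powers of $2$, and use that $\Mad_\Theta(c)$ decreases as $c$ grows. \qed

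\subsection{Proof of Theorem \ref{pairs}}

Only the upper bound remains to be proved. Let $n=2$ and $m=1$, and fix $\gamma>0$ and $0<c\le1$. Implied constants are now absolute. Let $T$ be a power of $2$, large in terms of $\gamma$ and $c$, and put
$$
R=2\ell(4T),\qquad w=\Bigl\lfloor\frac{\log_2T}{100}\Bigr\rfloor,\qquad g=\Bigl\lceil\log_2\frac{32T}c\Bigr\rceil .
$$
Let $\mathcal P$ be the set of integer pairs $(i,j)$ with $2.4T\le iR\le2.6T$ and $T\le jR\le1.1T$.

\medskip
\noindent{\bf Step 1: A lower bound on rectangles.}
For $(i,j)\in\mathcal P$, let $\Sigma_{ij}$ consist of the $w^2$ shapes
$$
t=(b,\ a-2b+g),\qquad u=a-b,\qquad\text{where}\quad w\le iR-a<2w,\quad w\le jR-b<2w .
$$
Each is admissible, has site $(a,b)$, and has size between $3T$ and $4T$. The boxes
$$
Z_\sigma=(2^{-t_1},2^{1-t_1})\times(2^{-t_2},2^{1-t_2})\times(2^u,2^{u+1}),\qquad\sigma\in\Sigma_{ij},
$$
are disjoint. Let $Z$ be their union.

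This time choose $\varphi$ with $\varphi\le1$, with $\varphi\le0$ outside $[\frac54,\frac74]^3$, and with $\int\varphi>0$. For example, let $0\le\psi\le1$ be a nonzero Schwartz function with compactly supported Fourier transform, let $z_0=(\frac32,\frac32,\frac32)$, and take
$$
\varphi(z)=\bigl(1-16|z-z_0|_2^2\bigr)\,\psi\bigl(\lambda(z-z_0)\bigr)
$$
with $\lambda$ a large constant and $|\cdot|_2$ the Euclidean norm.

Put $N_{ij}=\sum_{\sigma\in\Sigma_{ij}}N_\sigma$. Let $H_{ij}$ be the union of the cells of $\F_{iR,jR}$ on which $N_{ij}$ takes a positive value. For $|q|\le2^{u+1}$, the vector $\Theta q-\eta$ varies by at most $3\cdot2^{-b-w}$ within a cell. So at every point of $H_{ij}$, some vector $(\Theta q-\eta-p,q)$ lies in $Z$. In particular, there is $q>2^T$ with
\begin{equation}\label{hit}
q\log q\,\|q\alpha-\eta_1\|\,\|q\beta-\eta_2\|<16T\,2^{-g}\le c/2 .
\end{equation}

Call a square of level $iR$ \emph{regular for $(i,j)$} if no $\Theta$ in it admits a nonzero $(p,q)\in\Z^3$ with $(\Theta q-p,q)\in Z-Z$. We claim that the squares that are not regular have total measure
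\begin{equation}\label{irregular}
\ll2^{6w-g}\ll T^{-0.9}.
\end{equation}
Indeed, each point $\Theta$ of such a square admits $q$ with $0<|q|\le2^{1+\max u}$ and $\|(\Theta q)_k\|\le2^{2-\min t_k}$ for $k=1,2$, the extrema being taken over $\Sigma_{ij}$. A union bound over $q$ gives \eqref{irregular}.

On a regular square, at most one vector $(\Theta q-\eta-p,q)$ lies in $Z$, so $N_{ij}\le\one_{H_{ij}}$. Put
$$
\varepsilon=w^22^{-g}\int\varphi\asymp cR^2/T .
$$
Let $Q$ be a cell of $\F_{(i-1)R,(j-1)R}$. Let $\pi$ split on $Q$ and be supported over regular squares that meet $G$. Lemma \ref{transfer} and Observation \ref{cake} give
\begin{equation}\label{lower}
\int_{H_{ij}\cap Q}\pi\ge\varepsilon\int_Q\pi-T^{-30}|Q|\sup_Q\pi .
\end{equation}

\medskip
\noindent{\bf Step 2: Entropy.}
Let $G_T'$ be the set of $\Theta\in G$ whose square of level $iR$ is regular for at least $99\%$ of the pairs $(i,j)\in\mathcal P$. By \eqref{irregular} and Markov's inequality, $|G\setminus G_T'|\ll T^{-0.9}$. Put
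$$
E_T=\bigl(G_T'\times[0,1)^2\bigr)\setminus\bigcup_{(i,j)\in\mathcal P}H_{ij}.
$$
We claim that $|E_T|\le2^{-\kappa_0cT}$ for a small absolute constant $\kappa_0>0$.

Suppose not, and write $\Delta=\kappa_0cT$. Let $(\Theta,\eta)$ be uniformly distributed on $E_T$. Let $X_i$ be the $i$-th block of $R$ binary digits of both coordinates of $\Theta$, and define $Y_j$ from $\eta$ in the same way. We write $\mathrm H$ and $\mathrm I$ for entropy and mutual information in bits. The law of $(\Theta,\eta)$ has density at most $2^\Delta$, so the entropy of any finite collection of blocks is within $\Delta$ of its largest possible value. The chain rule gives
\begin{align*}
\sum_i\bigl(2R-\mathrm H(X_i\mid X_{<i},Y_{<j})\bigr)&\le\Delta\quad\text{for each }j,\\
\sum_j\bigl(2R-\mathrm H(Y_j\mid X_{<i},Y_{<j})\bigr)&\le\Delta\quad\text{for each }i,\\
\sum_{i,j}\mathrm I(X_i;Y_j\mid X_{<i},Y_{<j})&\le\Delta .
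\end{align*}

In $\mathcal P$, each of $i$ and $j$ takes $\asymp T/R$ values. Apply Markov's inequality to a uniformly random pair of $\mathcal P$ and the random value of $(X_{<i},Y_{<j})$. We obtain a pair $(i,j)$ and a cell $Q$ of $\F_{(i-1)R,(j-1)R}$ such that, conditionally on $Q$:
\begin{itemize}
\item the laws $\mu$ of $X_i$ and $\nu$ of $Y_j$ have relative entropy $O(\kappa_0R)$ with respect to the uniform law;
\item $\mathrm I(X_i;Y_j)\ll\Delta R^2/T^2\ll\kappa_0\varepsilon$;
\item the square containing $\Theta$ is regular for $(i,j)$ with probability at least $0.9$.
\end{itemize}
By the first property, the blocks at which $\mu$ or $\nu$ has density greater than $T$ carry mass $O((\kappa_0R+1)/\log T)$. This is at most $0.1$ if $\kappa_0$ is small. Discard these blocks and the squares that are not regular, and apply \eqref{lower} to the product of the remaining densities. We get
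$$
(\mu\otimes\nu)(H_{ij})\ge0.72\,\varepsilon-T^{-28}\ge\varepsilon/2 .
$$
But the joint law of $(X_i,Y_j)$ gives no mass to $H_{ij}$. Its relative entropy with respect to $\mu\otimes\nu$ is therefore at least $-\log_2(1-\varepsilon/2)\ge\varepsilon/2$. For small $\kappa_0$, this contradicts the second property and proves the claim.

\medskip
\noindent{\bf Step 3: Covering.}
We use Markov's inequality and the Borel--Cantelli lemma once more. For almost every $\Theta\in G$ and all large powers of two $T$, we have $\Theta\in G_T'$, and the section $E_T(\Theta)$ has measure at most $2^{-\kappa_0cT/2}$. This section is a union of squares of level $2T$, so it consists of at most $2^{4T-\kappa_0cT/2}$ of them.

By \eqref{hit}, every $\eta\in\Mad_\Theta(c)$ lies in $E_T(\Theta)$ for all large $T$. Hence
$$
\dim\Mad_\Theta(c)\le2-\kappa_0c/4 .
$$
Letting $\gamma$ and $c$ run through powers of $2$ gives the upper bound with $\kappa=\kappa_0/8$. \qed

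\begin{thebibliography}{99}

\bibitem{Ba} D. Badziahin, \emph{On multiplicatively badly approximable numbers}, Mathematika 59 (2013).

\bibitem{BV} D. Badziahin, S. Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. 228 (2011).

\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, M. Tiba, \emph{On the Erd\H{o}s covering problem: the density of the uncovered set}, Invent. Math. 228 (2022).

\bibitem{BHKV} Y. Bugeaud, S. Harrap, S. Kristensen, S. Velani, \emph{On shrinking targets for $\Z^m$ actions on tori}, Mathematika 56 (2010).

\bibitem{BM} Y. Bugeaud, N. Moshchevitin, \emph{Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. 150 (2011).

\bibitem{C57} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem{C59} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

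\bibitem{CT} S. Chow, N. Technau, \emph{Dispersion and Littlewood's conjecture}, Adv. Math. 447 (2024).

\bibitem{FK} A. Frieze, R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999).

\bibitem{Ga} P. Gallagher, \emph{Metric simultaneous Diophantine approximation}, J. London Math. Soc. 37 (1962).

\bibitem{GV} A. Gorodnik, P. Vishe, \emph{Diophantine approximation for products of linear maps---logarithmic improvements}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{HSSZ} M. Hauke, A. Shubin, E. Stefanescu, A. Zafeiropoulos, \emph{Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.

\bibitem{HJK} A. Haynes, J. L. Jensen, S. Kristensen, \emph{Metrical musings on Littlewood and friends}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{LSS} S. Lim, N. de Saxc\'e, U. Shapira, \emph{Dimension bound for badly approximable grids}, Int. Math. Res. Not. (2019).

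\bibitem{Mo} N. Moshchevitin, \emph{On certain Littlewood-like and Schmidt-like problems in inhomogeneous Diophantine approximations}, Dal'nevost. Mat. Zh. 12 (2012).

\bibitem{PS} Y. Peres, W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. London Math. Soc. 42 (2010).

\bibitem{Sh} U. Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. 173 (2011).

\bibitem{Si} R. Sinkhorn, \emph{A relationship between arbitrary positive matrices and doubly stochastic matrices}, Ann. Math. Statist. 35 (1964).

\end{thebibliography}

\end{document}
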